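\documentclass[amsmath,amssymb]{revtex4}

\newcommand{\E}{\mathrm{E}}
\newcommand{\sgn}{\mathop{\mathrm{sgn}}}

\begin{document}

\title{Attractor Selection in Minority Games:
Exact Kinetic Sampling and Waiting Laws}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the Minority Game with diverse initial preferences, in the regimes
where few agents switch strategies at each step. For memory one we determine
which attractor the transient selects, and obtain the large-population variance
exactly throughout the kinetic sampling and waiting regimes. It saturates at
$\sigma^2=113/256$, correcting the published value $9/22$, and attractors of
doubled period occur. For every memory size we show that the de Bruijn cycles
become equally likely at large step size, and we derive the first correction to
the scaling law.
\end{abstract}

\maketitle

When adaptive agents share a scarce resource, as traders do in a market, the
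efficiency they attain can depend on the path by which they attain it. A single
population may admit many steady states. It is then not enough to list these
states and average over them. One has to know which of them the transient
selects.

The Minority Game (MG) \cite{mg} is a simple setting for this question. At low
complexity its fluctuations depend on the initial conditions \cite{initial}, and
its typical attractors are Eulerian circuits of a de Bruijn graph \cite{euler}.
Wong, Lim and Gao \cite{wlg} gave $N$ agents random initial preferences of
diversity $\rho$. They found that the variance falls as $1/\rho$ until
$\rho\sim N$, where two further mechanisms appear. In {\it kinetic sampling},
large steps are overrepresented in the attractor. In {\it waiting}, many time
steps pass without any switch of strategy. For memory $m=1$ they derived a
kinetic sampling formula by assuming uniform access to the phase space, and they
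reported the limit $\sigma^2=9/22$ in the waiting regime. They also treated $m=2$,
and approximated larger memories using random histories. Longer accounts and
other payoff functions are found in \cite{wlg2}. To our knowledge, these regimes
have not been solved exactly for any $m$.

In this Letter, we derive the weights of the attractors from the dynamics. The
model is that of \cite{wlg} with two strategies per agent. There are $D=2^m$
histories $\mu$, each a string of the last $m$ winning bits, and $N$ is odd. Agent
$i$ holds strategies $\xi_{i1},\xi_{i2}$, drawn independently and uniformly from
$\{\pm1\}^D$, and plays the one with more virtual points. The first starts with a
lead $\omega_i$, which is a sum of $R$ independent fair signs, with $R$ odd. The
diversity is $\rho=R/N$, and the kinetic step size is $\Delta=N\sqrt{2/\pi R}$.

Let $k_\mu$ be the number of wins minus losses of decision $+$ following history
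$\mu$, and put $\eta_i=(\xi_{i1}-\xi_{i2})/2$. The sum of the decisions is the odd
integer
\begin{equation}
X^\mu(k)=\sum_i\Big[\tfrac12(\xi_{i1}^\mu+\xi_{i2}^\mu)
+\eta_i^\mu\sgn(\omega_i+2\eta_i\cdot k)\Big].
\end{equation}
The game starts at $k=0$ with a fixed history. At history $\mu$, the winning bit
$-\sgn X^\mu(k)$ is added to $k_\mu$ and appended to the history. An agent with
$\eta_i\ne0$ switches on a {\it wall} $\eta_i\cdot k=-\omega_i/2$, and crossing
this wall in the direction of $\eta_i$ adds $2\eta_i$ to $X$.

We write $\sigma^2$ for the steady-state variance in time of the population
choosing $+$, as in \cite{wlg}, and $\sigma_0^2$ for its mean square deviation
from $N/2$. Sample averages are denoted by $\E$. Throughout, $|\cdot|$ is the
maximum norm, and the constants $C,c>0$ may depend on $m$. We prove two results.

{\bf Result 1.} {\it Let $m=1$, let $N\to\infty$, and let $\Delta$ tend to a finite
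limit. With probability tending to one, the attractor has period $4$ or $8$. If the
limit of $\Delta$ is positive, then}
\begin{equation}
\E\sigma^2\to\frac{14\Delta^3+105\Delta^2+132\Delta+24}{192\Delta}
-\frac{\big\langle PQ\,(U_1{\bf 1}_{p,q>n}+U_2{\bf 1}_{p,q<n}
+2U_3{\bf 1}_{p>n>q})\big\rangle}{\Delta^2}.
\label{main}
\end{equation}
{\it Here $n,p,q$ are independent Poisson variables of mean $\lambda=\Delta/8$,
$P=p-n$, $Q=q-n$, and}
\begin{align}
U_1&=\tfrac12(\bar p^2+\bar q^2)+\bar n^2+5\lambda+J,\nonumber\\
U_2&=\tfrac12\big[\bar n^2+(n+p+2\lambda)^2\big]+\tfrac14(q-\lambda)^2
+\tfrac{15}{4}\lambda+J,\\
U_3&=\tfrac12\big[\bar n^2+\bar p^2+\bar q^2+(n+q+2\lambda)^2\big]
+\tfrac12P(q-\lambda)-\tfrac1{16}(q-\lambda)^2+\tfrac{77}{16}\lambda+J,\nonumber
\end{align}
{\it where a bar adds $3\lambda$ to a variable and $J=(P^2+Q^2-2)/12$. The
probability of period $8$ tends to
$8\Delta^{-2}\langle|PQ|{\bf 1}_{p>n>q}\rangle$. If $\Delta\to0$, at any rate, then
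$\E\sigma^2\to113/256$.}

For general $m$, the histories on a de Bruijn cycle form a cyclic word of length
$2D$ in which each history appears twice. There are $\tau=2^{D-m-1}$ such cycles
\cite{db}. Let $r_\mu$ be the number of histories appearing exactly once from one
occurrence of $\mu$ up to, but excluding, the other. Call a pair of histories
{\it separated} if its cyclic order is $\mu\mu\nu\nu$. For such a pair, let
$r_{\mu\nu}$ be the number of histories appearing exactly once from the second
$\mu$ up to, but excluding, the second $\nu$. Put $c_{2j}=4^{-j}\binom{2j}{j}$.

{\bf Result 2.} {\it Fix any $m$. Let $N\to\infty$ with $\Delta$ tending to a finite
limit, and then let this limit be large. The attractor follows any given de Bruijn
cycle with probability $1/\tau+O(\Delta^{-1}\ln^2\Delta)$, and}
\begin{equation}
\E\sigma_0^2=\frac{\Delta^2}{12}+\kappa_m\Delta+O(\Delta^{1/2}\ln^3\Delta),
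\qquad
\kappa_m=\frac1{\tau D}\sum_{\rm cycles}\Big[\frac12\sum_\mu r_\mu c_{2r_\mu-2}
+\frac14\sum_{\substack{{\rm separated}\\{\rm pairs}}}c_{2r_{\mu\nu}-2}\Big].
\label{general}
\end{equation}
{\it The error bounds hold for both the upper and the lower limit in $N$.}

The term $\Delta^2/12$ is the scaling law $\sigma_0^2/N=1/6\pi\rho$ of \cite{wlg}.
The derivation has five parts.

\medskip
(a) {\it Counting attractors.} We first obtain a lattice version of the Kac--Rice
formula \cite{kac}. Put $K=\sqrt N/\Delta$, and let $B$ be the box
$|k|\le K\ln N$. Call an agent {\it near} if $|\omega_i|\le4DK\ln N$, and {\it far}
otherwise. Far agents never switch in $B$. Since $\omega_i$ is independent of the
strategies, the components of their contribution $X_{\rm far}$ are independent sums
of fair signs.

By Stirling's formula, each near odd value of $\omega_i$ has probability
$(\Delta/N)[1+O(N^{-1}\ln^2N)]$. Hence there are $O(\sqrt N\ln N)$ near agents on
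average. Their mean contribution is $\Delta k+o(1)$, because the $\eta_i^\mu$ are
independent with mean $0$ and variance $1/2$. By Bernstein's inequality, except
with probability $\exp(-N^c)$, there are at most $N^{2/3}$ near agents and
\begin{equation}
|X(k)-X_{\rm far}-\Delta k|\le N^{1/3}\quad\hbox{throughout }B.
\label{linear}
\end{equation}
For uniformity in $k$, note that the number of walls of a given normal below a given
level is monotone in the level, so that only $O(N)$ levels need be tested. The same
bounds hold after conditioning on the walls meeting a bounded region, if these
number at most $\ln^2N$. Also $|X_{\rm far}|\le\frac14\sqrt N\ln N$, except with a
probability smaller than any power of $N$. Since $\sigma^2\le\sigma_0^2\le N^2$, we
may discard all these exceptions.

By Eq.~(\ref{linear}), $X^\mu$ has the sign of $k_\mu$ when
$|k_\mu|\ge\frac12K\ln N$. The orbit therefore stays in $B$ and is eventually
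periodic. For any vector $y$ of odd integers, the de Moivre--Laplace theorem applied
to $X_{\rm far}$ gives
\begin{equation}
\Pr\big(X(k)=y\mid\hbox{near agents}\big)=\Big(\frac2{\pi N}\Big)^{D/2}
\Big[e^{-\|y-\Delta k\|_2^2/2N}+O(N^{-1/6})\Big].
\label{local}
\end{equation}

Let $\langle\cdot\rangle$ denote the average over {\it Poisson walls}. For each
normal $\eta\ne0$ and each half-integer level, the number of these is an independent
Poisson variable of mean $\Delta\Pr(\eta_i=\eta)$. Let $G(k)\ge0$ depend on $y=X(k)$
and on the {\it local} walls, those meeting a fixed neighborhood of $k$. If there are
$n_{\rm loc}$ of them, suppose that $G$ is polynomially bounded in $n_{\rm loc}$ and
vanishes unless $|y|\le Cn_{\rm loc}$. When $k$ runs over the points of $B$ in a
coset of a sublattice of index $I$,
\begin{equation}
\E\sum_kG(k)=\frac1I\Big(\frac2\Delta\Big)^D\Big\langle\sum_yG\Big\rangle+o(1),
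\label{count}
\end{equation}
provided that the first term stays bounded.

Indeed, for $n_{\rm loc}\le\ln^2N$ the multinomial law of the local walls equals the
Poisson law up to a factor $1+o(1)$. A larger $n_{\rm loc}$ has probability at most
$(C\Delta)^{n_{\rm loc}}/n_{\rm loc}!$, which is negligible even when summed over the
$O(K^D\ln^DN)$ sites. Finally, the sum of Eq.~(\ref{local}) over $k$ is a Gaussian
Riemann sum, equal to $(2/\Delta)^D[1+o(1)]/I$.

This argument gives two more facts. First, for a site counted in Eq.~(\ref{count}),
$k/K$ is asymptotically a standard Gaussian vector, independent of $y$ and of the
local walls. Second, given $k=O(K)$, $y$ and the local walls, the other walls within
distance $O(K)$ may be taken to be Poisson, with an error $o(1)$ in total variation.
The reason is that the probability (\ref{local}) is asymptotically independent of the
near agents, so conditioning on $X(k)=y$ does not bias them. Each agent supplies such
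a wall with probability $\epsilon=O(N^{-1/2})$, and a binomial law with success
probability $\epsilon$ is within $\epsilon$ of the Poisson law of the same mean
\cite{bh}. The means differ from those of the Poisson walls by $o(1)$ in total.

\medskip
(b) {\it Selection of the attractor.} Let $m=1$. Put $x=k_+$, $z=-k_-$, $Y_1=X^+$ and
$Y_2=-X^-$. Relative to any chosen origin, we have $Y_1=1-2i+2Z_1$ and
$Y_2=1-2j+2Z_2$, with integers $i,j$ and
\begin{equation}
Z_1(x,z)=a(x)+u(x+z)+v(x-z),\qquad Z_2(x,z)=b(z)+u(x+z)-v(x-z).
\label{walls}
\end{equation}
The nondecreasing functions $a,b,u,v$ vanish at $0$ and count the four families of
walls. We write $a_l=a(l)-a(l-1)$, and so on. For Poisson walls, $a_l,b_l$ have mean
$2\lambda$, and $u_l,v_l$ have mean $\lambda$.

Let $f(z)$ be the largest $x$ with $Y_1(x,z)<0$, and $h(x)$ the largest $z$ with
$Y_2(x,z)<0$. By Eq.~(\ref{walls}), $Y_1$ is nondecreasing in $x$, and
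$Y_1(x+1,z\pm1)\ge Y_1(x,z)$. Hence $|f(z+1)-f(z)|\le1$, and likewise for $h$. While
the history is $+$, $x$ rises until $Y_1>0$. It then falls by one, and the history
changes. The game is thus an alternation of two {\it sweeps},
\begin{equation}
x\to\max\{x-1,f(z)\},\qquad z\to\max\{z-1,h(x)\}.
\end{equation}
Call a sweep {\it tight} if it ends at $f(z)$ or $h(x)$, respectively.

The function $\psi(z)=z-h(f(z))$ has increments $0$, $1$ or $2$, and takes both signs
in $B$. Let $z^*$ be the largest $z$ with $\psi(z)\le0$. If $\psi(z^*)=0$, then
$(f(z^*),z^*)$ is a fixed point of the sweeps, which is an orbit of period 4.
Otherwise $\psi(z^*)=-1$ and $\psi(z^*+1)=1$. Then $z$ alternates between these two
values, on an orbit of period 8. In either case, call the orbit ${\cal A}_z$. Define
${\cal A}_x$ in the same way with $x$ and $z$ exchanged.

{\it A tight $x$-sweep at a point with $\psi(z)>0$ leads to ${\cal A}_z$.} Indeed, the
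next sweep lowers $z$ by exactly one. The following $x$-sweep is again tight, since
$f(z-1)\ge f(z)-1$, and this continues until $z=z^*$. We call such a sweep, or its
counterpart leading to ${\cal A}_x$, {\it decisive}.

This also classifies the periodic orbits. On such an orbit, let $I_x,I_z$ be the
intervals spanned by the values of $x,z$ after sweeps. An $x$-sweep never ends below
$f(z)$, and it lowers $x$ unless it is tight. So $f(I_z)\supseteq I_x$, and similarly
$h(I_x)\supseteq I_z$. Since $f$ and $h$ do not expand distances, they are isometries
between these intervals. The two ends of $I_x$ are then reached by tight sweeps from
the two ends of $I_z$. In particular there is a tight sweep at the top of $I_z$, where
$\psi\ge0$. The orbit is therefore a fixed point or ${\cal A}_z$.

There may be many fixed points, so we must follow the transient. The conditions
defining ${\cal A}_z$ involve only sites within distance 2 of $(f(z^*),z^*)$. They
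require at least two local walls, as we shall see in (d), so (a) applies even when
$\Delta\to0$. Move the origin to this site, and condition on $i,j$ and the local
walls. By (a), the starting point $(x_0,z_0)$ is $K$ times a standard Gaussian vector,
and the other walls are Poisson.

Let tildes denote wall counts minus their means. Take $L=N^{1/2^l}$ with $l\ge1$
fixed. Solving $Z_1=O(1)$ and $Z_2=O(1)$ gives, in probability and uniformly for
arguments of order $L/\Delta$,
\begin{equation}
\Delta f(z)=-2[\tilde u(z)+\tilde v(-z)]+o(\sqrt L),\qquad
\Delta h(x)=-2[\tilde u(x)-\tilde v(x)]+o(\sqrt L).
\label{brown}
\end{equation}
Here Donsker's theorem first shows that $f,h=O(\sqrt L/\Delta)$. Over that distance
the centered counts vary by $o(\sqrt L)$, which gives Eq.~(\ref{brown}). By the same
theorem, each right side divided by $\sqrt L$ converges to a two-sided Brownian
motion. The limits for different $l$ are independent, because the walls within one
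scale are negligible on the preceding scale. In particular, $\psi(z)$ has the sign of
$z$ on each of these scales. There are now three cases.

If $z_0>\max(x_0,0)$, each coordinate falls by one per sweep until its sweep is tight.
This happens first for $x$, while $z$ is still positive and of order $K$. That sweep
is decisive for ${\cal A}_z$. If $x_0>\max(z_0,0)$, the first decisive sweep is for
${\cal A}_x$ in the same way.

If $x_0,z_0<0$, suppose that $x$ moves first, the other order being symmetric.
Consider $x_1=f(z_0)$, $z_1=h(x_1)$, $x_2=f(z_1)$, and so on. These lie on successive
scales $L/\Delta$. After rescaling, any finite number of them converge jointly to
iterates of independent Brownian motions, so their signs become independent and fair.
As long as they are negative, the sweeps are tight and follow this sequence. The
first positive term makes the next sweep decisive. The probability that none of the
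first $l$ terms is positive tends to $2^{-l}$.

Thus a decisive sweep occurs with probability tending to one. The first one selects
${\cal A}_z$ with a limiting probability $\pi_z$ that is {\it independent of $i,j$ and
the local walls}. The same calculation centered on ${\cal A}_x$ shows that it selects
${\cal A}_x$ with probability $1-\pi_z$, independently of the local data there.
Exchanging $x$ and $z$ is a symmetry of the disorder and preserves $\sigma^2$. Hence
the period and variance of the actual attractor have the same limiting law as those
of ${\cal A}_z$.

The averages converge as well. On any orbit of period 4 or 8 we have
$|X|\le2n_{\rm loc}$, and $\sigma^2=1/4$ if $n_{\rm loc}=1$. Apply Eq.~(\ref{count}) to
$n_{\rm loc}^4$ times the indicator of such an orbit with $n_{\rm loc}\ge2$. This shows
that $\E\sigma^4$ stays bounded, so $\sigma^2$ is uniformly integrable.

\medskip
(c) {\it Kinetic sampling regime.} Let $V=4\sigma^2$ be the variance of the played
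values of $X$. By (b) and Eq.~(\ref{count}), $\E\sigma^2$ is asymptotic to
$\Delta^{-2}\langle\sum V\rangle$. The sum is over those $i,j$ for which
$(f(z^*),z^*)$ is the origin.

The origin is a fixed point when $0<i\le g_1$ and $0<j\le g_2$, where
$g_1=a_1+u_1+v_1$ and $g_2=b_1+u_1+v_0$. The played values of $Y_1$ and $Y_2$ are then
$M_1\pm g_1$ and $M_2\pm g_2$, with $M_1=1-2i+g_1$ and $M_2=1-2j+g_2$. Hence
\begin{equation}
V=\tfrac12(g_1^2+g_2^2)+\tfrac14(M_1+M_2)^2,\qquad
\sum_{i,j}V=\tfrac1{12}g_1g_2\big[7(g_1^2+g_2^2)-2\big].
\label{V}
\end{equation}
The Poisson moments are $\langle g_1g_2\rangle=\Delta^2/4+\Delta/8$ and
$\langle g_1^3g_2\rangle=\Delta^4/16+15\Delta^3/32+5\Delta^2/8+\Delta/8$. They give the
first term of Eq.~(\ref{main}). Dividing this term by the mean number of fixed points,
$1+1/2\Delta$, reproduces the kinetic sampling formula of \cite{wlg}. That formula is
therefore an average over all fixed points, whether or not they are reached.

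To keep only ${\cal A}_z$, we subtract the cases in which a fixed point also exists at
$z=1$. It must be $(1,1)$ or $(-1,1)$, and these exclude each other. We then add the
orbits of period 8. The ranges below follow from Eq.~(\ref{walls}).

(i) The point $(1,1)$ is also fixed when $Z_1(1,1)<i\le g_1$ and $Z_2(1,1)<j\le g_2$.
With $(n,p,q)=(u_2,v_1,v_0)$, these ranges have lengths $P$ and $Q$. Over them,
$M_1+M_2$ has mean $-(a_1+b_1+2u_1+2n)$ and variance $4J$. Averaging $V$ over
$i,j,a_1,b_1,u_1$ gives $U_1$.

(ii) The point $(-1,1)$ is also fixed when $0<i\le Z_1(0,1)$ and
$Z_2(-1,1)<j\le g_2$. With $(n,p,q)=(u_1,v_0,v_{-1})$, the lengths are $-P$ and $-Q$.
Now $M_1+M_2$ has mean $a_1+v_1-b_1-q$ and variance $4J$. Averaging gives $U_2$.

(iii) The orbit of period 8 with $f(0)=h(1)=0$ and $f(1)=h(0)=1$ exists when
$Z_1(1,1)<i\le g_1$ and $g_2<j\le Z_2(1,1)$. With $n,p,q$ as in (i), the lengths are $P$
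and $-Q$. The played values of $Y_1$ and $Y_2$ are
\begin{align*}
&Y_1(1,1)+2\{0,\;P,\;-(a_1+n+q),\;a_2+u_3+p\},\\
&Y_2(0,1)+2\{0,\;-Q,\;-(b_1+u_1+q),\;b_2+v_{-1}+n\}.
\end{align*}
Over the allowed ranges, $Y_1(1,1)$ and $Y_2(0,1)$ have means $-P$ and $Q$, and their
variances add up to $4J$. The quantity $V$ is half the sum of the variances within the
two quadruples, plus a quarter of the squared sum of their means. At fixed $n,p,q$,
the two variances and the squared sum average to
\begin{gather*}
(n+q+2\lambda)^2+\bar p^2+P(q-\lambda)-\tfrac14(q-\lambda)^2+\tfrac{15}4\lambda,\\
\bar n^2+\bar q^2+\tfrac92\lambda,\qquad\qquad
4J+\tfrac14(q-\lambda)^2+\tfrac{11}4\lambda .
\end{gather*}
This gives $U_3$. The other orbit of period 8, with $f(1)=-1$, is the image of this one
under $x\leftrightarrow z$ and a translation. It supplies the factor 2.

This proves Eq.~(\ref{main}) and the probability of period 8. As a check, replace $V$
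by 1. The three corrections then add up to $-\langle PQ\rangle=-\lambda$, and the total
probability is $4\Delta^{-2}(\langle g_1g_2\rangle-\lambda)=1$.

For large $\Delta$ we have $U_1\sim U_3\sim32\lambda^2$ and $U_2\sim16\lambda^2$. The
pair $(P,Q)$ becomes Gaussian with correlation $1/2$, so that
$\langle PQ{\bf 1}_{p,q<n}\rangle\sim\lambda(1/3+\sqrt3/2\pi)$. The right side of
Eq.~(\ref{main}) is then
\begin{equation}
\frac{7}{96}\Delta^2+\Big(\frac{95}{192}+\frac{\sqrt3}{64\pi}\Big)\Delta+o(\Delta).
\end{equation}
The average over all fixed points gives $49/96$ for the coefficient of $\Delta$, so
selection already matters at first order. The probability of period 8 decays as
$(\sqrt3/2\pi-1/6)/\Delta$.

\medskip
(d) {\it Waiting regime.} Now let $\Delta\to0$. A fixed point with a single local wall
must have $u_1=1$, and is then removed by (ii). An orbit of period 8 needs at least
three walls. Only configurations of two walls therefore survive the factor
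$4/\Delta^2=1/16\lambda^2$. We list those that remain after the subtractions. The weight
is the Poisson probability, in units of $\lambda^2$, times the number of remaining
pairs $(i,j)$.
\begin{center}
\begin{tabular}{lccc}
\hline
walls & weights & $V$ & agents who switch\\
\hline
$a_1b_1,\ a_1v_0,\ v_1b_1$ & $4,\,2,\,2$ & $1$ & two, one at each step\\
$u_1v_{-1}$ & $1$ & $1$ & one\\
$u_1a_1,\ u_1v_1,\ u_1b_1,\ u_1v_0$ & $2,\,1,\,2,\,2$ & $11/4$ & two, sometimes together\\
\hline
\end{tabular}
\end{center}
The pair $v_1v_0$ is removed by (i), and all other pairs containing $u_1$ by (ii). The
weights add up to 16, as they must, and
\begin{equation}
\E\sigma^2\to\frac14\Big(\frac9{16}+\frac7{16}\cdot\frac{11}4\Big)=\frac{113}{256}.
\end{equation}
This completes the proof of Result 1. The limit is about 8\% above $9/22$. The attractor
has a single switching agent with probability $1/16$, in place of the $1/11$ of
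\cite{wlg}. From the viewpoint of game theory, the attractors with one switch per step
are those identified in \cite{wlg} as Nash equilibria. Their probability is $9/16$, in
place of $7/11$.

\medskip
(e) {\it Higher memory.} To prove Result 2, we show that the attractor is unique unless
two histories are simultaneously close to a tie, and then correct for these samples.
Terms that vanish as $N\to\infty$ are omitted.

We first locate the periodic orbits. Put $\delta=\sqrt\Delta\ln\Delta$, and let $\ell(k)$
be the least positive integer such that
\begin{equation}
|X(k+d)-X(k)-\Delta d|\le\delta\max\{|d|,\ell(k)\}\quad\hbox{for all }k+d\in B.
\label{regular}
\end{equation}
It depends only on the near agents. Each increment is a sum of independent bounded
terms of total variance $O(\Delta|d|)$. Bernstein's inequality and a sum over $d$ thus
give $\Pr(\ell(k)>l)\le Ce^{-cl\ln^2\Delta}$ for $l\ge1$. By Eq.~(\ref{local}), for any
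set ${\cal Y}$ of values and any $l\ge0$,
\begin{equation}
\E\,\#\{k:\ X(k)\in{\cal Y},\ \ell(k)>l\}
\le C\,(\#{\cal Y})\,\Delta^{-D}e^{-cl\ln^2\Delta}.
\label{union}
\end{equation}

The function
$F(k)=\frac12\sum_i[(\xi_{i1}+\xi_{i2})\cdot k+|\omega_i+2\eta_i\cdot k|]$ satisfies
$F(k+e_\mu)-F(k)=\frac12[X^\mu(k)+X^\mu(k+e_\mu)]$. A minimizer $\hat k$ of $F$ on $B$ is
interior, by Eq.~(\ref{linear}). Writing $y=X(\hat k)$ and $\ell=\ell(\hat k)$, we get
$|y|\le(\Delta+\delta\ell)/2$.

On a periodic orbit, each history is left equally often with either bit. The numbers of
visits are thus invariant under the unbiased walk on the de Bruijn graph, which is
irreducible and doubly stochastic. So all histories are visited equally often. Let $M$
be the largest value of $|k-\hat k|$ on the orbit. Some coordinate must step outward from
distance $M-1$, which requires $\Delta(M-1)<|y|+\delta\max\{M,\ell\}$. For large $\Delta$
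this forces $M\le\ell$. Hence there are at most $C\ell^D$ periodic orbits, each with
$\sigma_0^2\le C\Delta^2\ell^2$. By Eq.~(\ref{union}), the samples with $\ell>1$
contribute less than any power of $1/\Delta$ to all the averages below. We may assume
$\ell=1$.

Call $\mu$ {\it marginal} if $|y_\mu|\le\delta$. If $\mu$ is not marginal, then on every
periodic orbit $k_\mu$ alternates between $\hat k_\mu$ and $\hat k_\mu-\sgn y_\mu$. If
$\mu$ is marginal, $k_\mu$ may leave $\hat k_\mu$ in either direction, but returns at the
next visit. In both cases $|X^\mu|$ alternates between $|y_\mu|$ and $\Delta-|y_\mu|$, up
to errors $O(\delta)$. Every periodic orbit therefore has
\begin{equation}
\sigma_0^2=w(y)+O(\Delta\delta),\qquad
w(y)=\frac1{8D}\sum_\mu\big[y_\mu^2+(\Delta-|y_\mu|)^2\big].
\label{w}
\end{equation}

Next we use a conservation law. An integer flow $\phi$ on the de Bruijn graph, with
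values $\phi_{\nu\pm}$ on the two edges leaving $\nu$, defines a displacement with
components $\phi_{\nu+}-\phi_{\nu-}$. Call a state $(k,\mu)$ {\it admissible} if $k$ is
the displacement of an integer unit flow from the initial history to $\mu$. The initial
state is admissible, and the dynamics preserves this property. For each $\mu$, the
admissible $k$ form a coset of the lattice of displacements of integer circulations.
This lattice has a finite index $I$. Indeed, for a prescribed displacement, flow
conservation is a Laplace equation for the totals $\phi_\nu=\phi_{\nu+}+\phi_{\nu-}$. Its
source sums to zero, so it has a rational solution.

{\it If at most one history is marginal, there is exactly one admissible periodic orbit,
and it follows a de Bruijn cycle.} The proof adapts the standard argument for Eulerian
walkers, or rotor-routers \cite{rotor}. Let $\mu$ be the marginal history, or any history
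if there is none. Take states $(k,\mu)$ and $(k',\mu)$ on admissible periodic orbits,
with $k_\mu=k'_\mu=\hat k_\mu$. Then $k'-k$ is the displacement of an integer circulation
$\phi$. Adding a constant to all edges, we may take $\phi>0$.

Run the game from $(k,\mu)$, and stop on reaching a history $\nu$ that has already been
left $\phi_\nu$ times. The exits from $\nu\ne\mu$ alternate, and those from $\mu$ come in
opposite pairs. So the first $\phi_\nu$ exits from any $\nu$ use its edges exactly
$\phi_{\nu\pm}$ times. No edge is overused, and by flow conservation the run stops at
$\mu$. The unused flow is a nonnegative circulation that vanishes at $\mu$.

Suppose that this remainder is positive at some $\nu$. It then contains the last of the
$\phi_\nu$ exits, which is the move that brings the $\nu$th coordinate to $k'_\nu$. This
is also the last exit from $\nu$ before $(k',\mu)$ on the second orbit. The remainder is
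then positive at the head of this edge, and we can repeat the step. But last exits lead
to $\mu$, which is a contradiction. So the run uses all of $\phi$ and ends at $(k',\mu)$,
and the two orbits coincide. Taking $k'=k$ and $\phi=1$ shows that the orbit uses each
edge once.

We now count these orbits. Let ${\cal N}$ be the number of admissible orbits that follow
a de Bruijn cycle, and ${\cal S}$ the sum of their $\sigma_0^2$. Such an orbit lies on a
cube $k+\{0,1\}^D$. The cycle fixes the corners $k+d_\mu^\uparrow$ and
$k+d_\mu^\downarrow$ from which $k_\mu$ rises and falls. Admissibility restricts $k$ to
one coset. The orbit exists precisely when
$X^\mu(k+d_\mu^\uparrow)<0<X^\mu(k+d_\mu^\downarrow)$ for all $\mu$. Put
$g_\mu=\frac12[X^\mu(k+d_\mu^\downarrow)-X^\mu(k+d_\mu^\uparrow)]$. At fixed walls,
$\max(g_\mu,0)$ values of $X^\mu(k)$ satisfy the $\mu$th condition. Over these values,
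$\sigma_0^2$ averages to $\sum_\mu(4g_\mu^2-1)/12D$.

For Poisson walls, $g_\mu$ has mean $\Delta/2$ and is negative with exponentially small
probability. All joint cumulants are $O(\Delta)$. Write the covariances as
$\Delta\gamma_{\mu\nu}$. Let $\Gamma_0$ and $\Gamma$ be the averages over cycles of
$\sum_\mu\gamma_{\mu\mu}$ and $\sum_{\mu<\nu}\gamma_{\mu\nu}$. Using Eq.~(\ref{count}) and
expanding the moments in cumulants,
\begin{equation}
\E{\cal N}=\frac\tau I\Big[1+\frac{4\Gamma}\Delta+O(\Delta^{-2})\Big],\qquad
\E{\cal S}=\frac\tau I\Big[\frac{\Delta^2}{12}
+\frac\Delta3\Big(\Gamma+\frac{3\Gamma_0+4\Gamma}D\Big)+O(1)\Big].
\label{NS}
\end{equation}
By Eq.~(\ref{union}), two histories are marginal with probability $O(\delta^2/\Delta^2)$.
Otherwise ${\cal N}=1$. Letting $\Delta\to\infty$ in Eq.~(\ref{NS}) shows that $I=\tau$.
Each cycle contributes $1/\tau+O(1/\Delta)$ to $\E{\cal N}$, which proves the first claim
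of Result 2.

It remains to remove the miscounting. The difference ${\cal S}-\sigma_0^2$ vanishes
unless at least two histories are marginal. By Eq.~(\ref{w}),
\begin{equation}
\E({\cal S}-\sigma_0^2)=\E[({\cal N}-1)w(y)]+O(\delta^3/\Delta).
\end{equation}
Within the same error, Eq.~(\ref{union}) lets us assume that exactly two histories are
marginal, and that all others have $\delta<|y_\nu|\le\Delta/2-2\delta$. Conversely, a site
with $\ell(k)=1$ and such values of $X$ must be $\hat k$, since by Eq.~(\ref{regular})
every other site has $|X|\ge\Delta/2+\delta$.

We may therefore sum over such sites. Fix the site, the near agents, the two marginal
components of $y$, and the signs of the others. This fixes all signs of $X$ on
$\hat k+\{0,\pm1\}^D$, and hence ${\cal N}$. By Eq.~(\ref{local}), the remaining
magnitudes $|y_\nu|$ are uniformly distributed. Up to errors $O(\Delta\delta)$, each
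non-marginal history then contributes $\Delta^2/12D$ to the average of $w$, and each
marginal one contributes $\Delta^2/8D$. Thus
\begin{equation}
\E({\cal S}-\sigma_0^2)=\frac{\Delta^2}{12}\Big(1+\frac1D\Big)\E({\cal N}-1)
+O(\delta^3/\Delta).
\end{equation}
Together with Eq.~(\ref{NS}), this gives Eq.~(\ref{general}) with
$\kappa_m=(\Gamma_0+\Gamma)/D$.

To evaluate the covariances, put $H_{\mu\nu}(d)=\E[\eta^\mu\eta^\nu|\eta\cdot d|]$.
Counting the walls shared by two steps gives
\begin{equation}
2\gamma_{\mu\nu}=H_{\mu\nu}(d_\mu^\downarrow-d_\nu^\uparrow)
+H_{\mu\nu}(d_\mu^\uparrow-d_\nu^\downarrow)
-H_{\mu\nu}(d_\mu^\downarrow-d_\nu^\downarrow)
-H_{\mu\nu}(d_\mu^\uparrow-d_\nu^\uparrow).
\label{gamma}
\end{equation}
Let $d\in\{0,\pm1\}^D$ have $r\ge1$ nonzero entries. A sum $S_l$ of $l$ components of
$\eta$ is half a simple random walk of $2l$ steps. Hence $\Pr(S_l=0)=c_{2l}$ and
$\E|S_l|=lc_{2l}$. For $d_\mu\ne0$, and for $\nu\ne\mu$, we find
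\begin{align*}
H_{\mu\mu}(d)&=\tfrac12\E|1+S_{r-1}|=\tfrac12rc_{2r-2},\\
H_{\mu\nu}(d)&=\tfrac1{16}d_\mu d_\nu\,
\E\big(|S_{r-2}+2|+|S_{r-2}-2|-2|S_{r-2}|\big)=\tfrac12d_\mu d_\nu c_{2r-2},
\end{align*}
and $H_{\mu\nu}(d)=0$ whenever $d_\mu d_\nu=0$. Two corners differ in exactly those
histories that appear once between them. So $\gamma_{\mu\mu}=r_\mu c_{2r_\mu-2}/2$.

For the cyclic order $\mu\nu\mu\nu$, every term of Eq.~(\ref{gamma}) has $d_\mu d_\nu=0$.
For the order $\mu\mu\nu\nu$, only the term joining the second $\mu$ to the second $\nu$
survives. If the winning bits at these two times are $\epsilon$ and $\epsilon'$, then both
$d_\mu d_\nu$ and the sign of that term equal $-\epsilon\epsilon'$. Hence
$\gamma_{\mu\nu}=c_{2r_{\mu\nu}-2}/4$. This completes the proof of Result 2.

For $m=1$ we have $r_\pm=1$ and $r_{+-}=2$, so $\kappa_1=9/16$. For $m=2$, both cycles
have $r_\mu=1,1,2,2$ and five separated pairs with $r_{\mu\nu}=2,2,3,3,3$, so
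$\kappa_2=81/128$. In general $c_{2r-2}\ge c_{2D-2}$, and $\sum_\mu r_\mu$ is $D$ plus
twice the number of pairs that are not separated. Hence $\kappa_m\ge(D+3)c_{2D-2}/8$,
which grows as $\sqrt D$. Thus the leading term is the same for all $m$, while its first
correction becomes arbitrarily large with the memory.

\medskip
In summary, we have solved the kinetic sampling and waiting regimes for $m=1$. Both follow
from one rule: the transient stops at an end of a chain of fixed points, or on an orbit of
doubled period when there is no fixed point. This yields the whole crossover,
Eq.~(\ref{main}), and corrects the published waiting limit. For every $m$, a conserved
quantity makes the de Bruijn cycles equally likely at large $\Delta$, and the way their
histories interlace fixes the first correction to scaling.

Some questions remain open. For $m\ge2$ our result concerns $\sigma_0^2$ at large
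$\Delta$, and we have not found the full crossover. We have also given no rate of
convergence in $N$. The cascade of scales in (b) has only about $\log_2\ln N$ stages, so we
expect this convergence to be slow. No simulations were performed for this work.

\end{document}
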